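# The price of noninteractivity in locally private additive regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse additive regression when each observation is released under local differential privacy and the design distribution is unknown. We determine the minimax risk of noninteractive protocols up to constants, jointly in the sample size, the privacy level, the number of covariates and the number of active components. Compared with a known design, the effective sample size is divided by the number of covariates. If the smoothness is at most 1/2, the dependence on the sample size also deteriorates, even with two covariates. We then determine the risk of interactive protocols, up to logarithmic factors in the sparse case, and show that interaction removes both losses. As a special case, we obtain the correct power of the dimension for noninteractive linear regression.

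## 1. Introduction

The additive regression model, studied by Stone (1985) and in high dimensions by Raskutti, Wainwright and Yu (2012), is a standard way to avoid the curse of dimensionality. For a response $Y$ and covariates $X\in[0,1]^d$, it assumes that
$$
f(x)\equiv E(Y\mid X=x)=\theta_0+f_1(x_1)+\cdots+f_d(x_d), \tag{1.1}
$$
where at most $k$ of the $f_j$ are nonzero. When the covariates are dependent, the components must be fitted jointly, and the usual algorithms do this by passing through the data repeatedly.

Under local differential privacy, each of $n$ individuals randomizes their own observation before releasing it. In an *interactive* protocol the randomization may depend on earlier releases. In a *noninteractive* protocol it may not, so that all data can be collected in one survey. Smith, Thakurta and Upadhyay (2017) asked whether interaction is necessary for private learning. In this paper we answer this question quantitatively for model (1.1).

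Let $\varepsilon$ be the privacy level, put $N=n\varepsilon^2$, and let the components have smoothness $s$. Under the conditions stated below, the minimax squared error has the following order.

| Protocol | Minimax risk |
|---|---|
| noninteractive, $s>1/2$ | $(kd^2/N)^{s/(s+1)}$ |
| noninteractive, $s<1/2$ | $(kd^2/N)^{2s/3}$ |
| noninteractive, known design | $(kd/N)^{s/(s+1)}$ |
| interactive | $(k^2/N)^{s/(s+1)}+(kd/N)^{2s/(2s+1)}$ |

The first three lines are sharp up to constants, and we also find the exact logarithmic factor at $s=1/2$. The last line is sharp up to constants if $k=d$, and up to $\log^3 n$ in general.

The loss has a simple cause. Suppose that $f=b-a$, where $a$ and $b$ depend on different covariates, and that the design makes the conditional mean of $b$ imitate $a$. Then $a$ is visible only through its correlation with $b$. An interactive protocol can learn $b$ first and then ask for this correlation. A noninteractive protocol must spread its privacy budget over all candidates for $b$. The main difficulty is to realize this with a bounded design density when $a$ has many components. We use a complex Riesz product for that purpose.

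Earlier work on private nonparametric estimation found noninteractive protocols to be rate optimal for densities [Duchi, Jordan and Wainwright (2018), Butucea, Dubois, Kroll and Saumard (2020)] and for linear functionals [Rohde and Steinberger (2020)]. Regression without additive structure was treated by Berrett, Györfi and Walk (2021) and by Györfi and Kroll (2022). Interaction is known to help for certain classification problems [Kasiviswanathan et al. (2011), Dagan and Feldman (2020)], for quadratic functionals [Butucea, Rohde and Steinberger (2023)] and for structured mean estimation [Acharya, Canonne, Sun and Tyagi (2022)].

Closest to our setting is the work on sparse linear regression by Wang and Xu (2021) and by Zhu, Ding, Aggarwal, Xu and Wang (2024). For noninteractive protocols, the latter authors obtained, up to logarithms, an upper bound $kd^2/N$ and a lower bound $kd/N$ for the squared error. They could remove the extra factor $d$ when public unlabeled data were available. Corollary 1 shows that, under $\varepsilon$-privacy, this factor cannot be removed in general. We know of no earlier minimax result for model (1.1) under local privacy.

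## 2. Minimax rates without interaction

Let $\phi_l(t)=\sqrt2\cos(\pi lt)$ for $l\ge1$. Fix $s>0$, $L>0$ and $\kappa\ge2$, and let $2\le k\le d$. We consider all laws of $(X,Y)$ with the following properties.

**(A1)** $X$ has a density $p$ on $[0,1]^d$ with $\kappa^{-1}\le p\le\kappa$.

**(A2)** $|Y|\le1$, and (1.1) holds with at most $k$ nonzero components.

**(A3)** $f_j=\sum_{l\ge1}\theta_{jl}\phi_l$, with $\sum_{j,l}l^{2s}\theta_{jl}^2\le L^2$.

We write $\|\cdot\|$ for the Lebesgue $L_2$-norm and $|\cdot|$ for the Euclidean norm. Constants $c,C$ depend only on $(s,L,\kappa)$ and may change from line to line.

Components with mean zero are orthogonal under Lebesgue measure. Thus (A1) gives, for every additive function $g=g_0+\sum_jg_j$ with $\int g_j=0$,
$$
\kappa^{-1}E\,g(X)^2\le \|g\|^2=g_0^2+\sum_j\|g_j\|^2\le\kappa E\,g(X)^2. \tag{2.1}
$$
Such comparisons with a product measure are standard; see Stone (1985) and Lemma 1 of Lee, Mammen and Park (2012). By (2.1), our results hold equally for the prediction error and for the total error in the components.

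A Markov kernel $Q$ into a standard Borel space is *$\varepsilon$-private* if $Q(E\mid\omega)\le e^\varepsilon Q(E\mid\omega')$ for all events $E$ and inputs $\omega,\omega'$. Throughout, $0<\varepsilon\le1$. Given i.i.d. observations, individual $i$ releases $Z_i\sim Q_i(\cdot\mid X^i,Y^i)$, where $Q_i$ is $\varepsilon$-private. In a noninteractive protocol, $Q_i$ may depend on a public random seed $U$ that is independent of the data. In an interactive protocol, it may also depend on $Z_1,\dots,Z_{i-1}$.

Let $\mathcal R_{\rm ni}$ and $\mathcal R_{\rm int}$ be the corresponding minimax values of $E\|\hat f-f\|^2$ under (A1)–(A3). The infimum is over both protocols and estimators. For $B\ge3$, define
$$
\rho(B)=\begin{cases}B^{-s/(s+1)},&s>1/2,\\ (B^{-1}\log B)^{1/3},&s=1/2,\\ B^{-2s/3},&s<1/2.\end{cases}
$$

**Theorem 1.** *Let $B=N/(kd^2)\ge3$. If $\rho(B)\le1/k$, then $\mathcal R_{\rm ni}\ge c\rho(B)$. If $\rho(B)\le\{\log(ed/k)\}^{-2s}$, then $\mathcal R_{\rm ni}\le C\rho(B)$.*

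For fixed $k$, both conditions hold once $N$ exceeds $d^2$ by a suitable power of $\log(ed)$. Since the risk is nonincreasing in $n$, consistent estimation is then impossible unless $N/d^2\to\infty$. For growing $k$, the first condition ensures that $k$ alternatives of the critical size add up to a bounded function. We do not claim sharpness outside these ranges.

The next theorem shows that ignorance of the design is responsible for the loss.

**Theorem 2.** *Suppose that $p$ is known, and that*
$$
\rho_0\equiv(kd/N)^{s/(s+1)}\le\min\big[1/k,\ \{\log(ed/k)\}^{-2s}\big].
$$
*Then the noninteractive minimax risk is at most $C\rho_0$. It is at least $c\rho_0$ when $p$ is uniform.*

The proofs also cover linear components.

**Corollary 1.** *Replace (A3) by the assumption that each $f_j$ is a multiple of $2t-1$. If $N\ge k^2d^2$, then, with constants depending only on $\kappa$,*
$$
c\,\frac{kd^2}{N}\le\mathcal R_{\rm ni}\le C\,\frac{kd^2\log(ed/k)}{N},
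\qquad
\mathcal R_{\rm int}\le C\,\frac{kd\log(ed/k)}{N}.
$$

For $k=d$, the noninteractive risk of linear regression is therefore of exact order $d^3/N$, whereas interaction achieves $d^2/N$.

## 3. Estimation based on privatized gradients

We use a Gaussian version of the hemisphere mechanism of Duchi, Jordan and Wainwright (2018). Let $z$ be a vector with $|z|\le b$, and put $t_\varepsilon=\tanh(\varepsilon/2)$. Draw a standard normal vector $W$, and then a sign $S$ with
$$
E(S\mid W)=t_\varepsilon|z|b^{-1}\operatorname{sign}\langle W,z\rangle.
$$
Release $\mathcal M_b(z)=\sqrt{\pi/2}\,b\,t_\varepsilon^{-1}SW$.

**Lemma 1.** *The mechanism $\mathcal M_b$ is $\varepsilon$-private and unbiased for $z$. For every fixed $w$ and every law of $z$, the variable $\langle w,\mathcal M_b(z)\rangle$ has sub-Gaussian norm at most $Cb|w|/\varepsilon$.*

Fix an integer $K\ge1$ and put $H(K)=\sum_{l\le K}l^{-2s}$. Let $\Phi(x)$ be the vector with entries $1$ and $\phi_l(x_j)$ for $j\le d$ and $l\le2K$. Then $|\Phi|^2\le5dK$. A coefficient vector $\vartheta$ has a scalar block $\vartheta_0$ and blocks $\vartheta_j\in\mathbb R^{2K}$. Put $f_\vartheta=\vartheta^\top\Phi$, and let $\Theta$ be the compact convex set defined by
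$$
|\vartheta_0|+\sum_j\Big\|\sum_l\vartheta_{jl}\phi_l\Big\|_\infty\le7,
\qquad
\sum_{j,l}l^{2s}\vartheta_{jl}^2\le L^2 .
$$

The algorithm needs unbiased estimates of
$$
g(\vartheta)=E\big[\{Y-f_\vartheta(X)\}\Phi(X)\big],\qquad\vartheta\in\Theta.
$$
We obtain them in three ways. In each case, $b$ is the maximum possible norm of the privatized vector.

(a) *Noninteractive.* Let $\Psi$ have entries $Y$, $1$ and $l^{-s}\phi_l(X_j)$. The individual releases $\mathcal M_b(\Phi\Psi^\top)$, treating the matrix as a vector. The statistician later multiplies the release by the vector $v(\vartheta)$ with entries $1$, $-\vartheta_0$ and $-l^s\vartheta_{jl}$.

(b) *Interactive.* The individual is told $\vartheta$ and releases $\mathcal M_b(\{Y-f_\vartheta(X)\}\Phi)$.

(c) *Noninteractive with known design.* The individual releases $\mathcal M_b(Y\Phi)$. The statistician subtracts $\Gamma\vartheta$, where $\Gamma=E\,\Phi\Phi^\top$.

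Put $\Lambda=dH(K)$ in case (a), and $\Lambda=1$ in cases (b) and (c).

Let $q=1-\kappa^{-2}$, and let $R$ be the least integer with $q^R\le n^{-1/2}$. Form disjoint groups of sizes $n_r=\lfloor(1-q)q^{R-r}n\rfloor$ for $1\le r\le R$. Starting from $\vartheta^{(0)}=0$, let $\hat g_r$ be the average over group $r$ of the estimates of $g(\vartheta^{(r-1)})$, and set
$$
\vartheta^{(r)}=\Pi_\Theta\,S_{\lambda_r}\big(\vartheta^{(r-1)}+\hat g_r/\kappa\big). \tag{3.1}
$$
Here $\Pi_\Theta$ is the Euclidean projection, and $S_\lambda(w)_j=(1-\lambda/|w_j|)_+w_j$ is block soft thresholding. The threshold is
$$
\lambda_r^2=C_0\,\{K+\log(ed/k)\}\,dK\Lambda/(n_r\varepsilon^2),
$$
with $C_0$ a sufficiently large constant. The estimator is $\hat f=f_{\vartheta^{(R)}}$, or $\hat f=0$ if $n<\kappa^4$. In cases (a) and (c), the iteration takes place after all data have been released.

**Theorem 3.** *Under (A1)–(A3), in each of the three cases,*
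$$
E\|\hat f-f\|^2\le C\Big[K^{-2s}+k\{K+\log(ed/k)\}\frac{dK\Lambda}{N}\Big].
$$

The threshold $s=1/2$ in Theorem 1 is the point at which $H(K)$ ceases to be bounded.

## 4. Extension to interactive protocols

Case (b) of Theorem 3 is optimal when $k=d$. When $k$ is much smaller than $d$, one can do better by locating the active components before estimating them.

**Theorem 4.** *Suppose that*
$$
\rho_1\equiv(k^2/N)^{s/(s+1)}+(kd/N)^{2s/(2s+1)}\le1/k.
$$
*Then $c\rho_1\le\mathcal R_{\rm int}\le C\rho_1\log^3n$. If $k=d$, the factor $\log^3n$ can be omitted. Both upper bounds use $O(\log n)$ rounds of interaction.*

Consider the classical additive model, with $k=d\ge2$ fixed. Theorems 1 and 4 show that interaction improves the rate if and only if $s\le1/2$. The improvement is logarithmic at $s=1/2$ and polynomial below it.

We now describe the protocol for general $k$. It measures the size of each block of the gradient by a public random projection, a device used for private testing by Acharya, Canonne, Freitag and Tyagi (2019).

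Let $\varphi=(\phi_1,\dots,\phi_{2K})^\top$, $q'=(1+q)/2$, $k'=\lceil64k/(1-q)^2\rceil$ and $\nu=\lceil C_1\log n\rceil$, with $C_1$ large. Let $R'$ be the least integer with $(q')^{R'}\le n^{-1/2}$. Start with $\vartheta=0$ and $\mathcal S=\{0\}$. Repeat the following steps $R'$ times, each time with two fresh groups of size $n'=\lfloor n/(2R')\rfloor$.

1. Draw a public $\nu\times2K$ matrix $\Xi$ with independent $N(0,1/\nu)$ entries. The first group applies $\mathcal M_b$ to $(\{Y-f_\vartheta(X)\}\Xi\varphi(X_j))_{j\le d}$. Let $\hat m_j$ be the norm of block $j$ of the average release. Add to $\mathcal S$ the $\min(k',d)$ indices with the largest $\hat m_j$.

2. The second group applies $\mathcal M_b$ to the blocks of $\{Y-f_\vartheta(X)\}\Phi$ that are indexed by $\mathcal S$. Let $\hat g$ be the average release, extended by zero. Replace $\vartheta$ by $\Pi_\Theta(\vartheta+\hat g/\kappa)$.

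The estimator is $f_\vartheta$ for the final value of $\vartheta$.

## Appendix: Technical details

### A.1. Proof of Lemma 1 and Theorem 3

The density of $SW$ with respect to the standard normal law is
$$
w\mapsto1+t_\varepsilon|z|b^{-1}\operatorname{sign}\langle w,z\rangle.
$$
The ratio of two such densities is at most $(1+t_\varepsilon)/(1-t_\varepsilon)=e^\varepsilon$. Unbiasedness follows from $E[W\operatorname{sign}\langle W,z\rangle]=\sqrt{2/\pi}\,z/|z|$. The sub-Gaussian bound follows from $|\langle w,SW\rangle|=|\langle w,W\rangle|$. This proves Lemma 1.

For Theorem 3 we may assume that $n\ge\kappa^4$, since otherwise the bound is trivial. Then every $n_r$ is at least one, and $n_r\ge(1-q)q^{R-r}n/2$.

*Approximation.* Define $\vartheta^*$ by $\vartheta_0^*=\theta_0$ and $\vartheta^*_{jl}=\min(1,2-l/K)\theta_{jl}$. These are de la Vallée-Poussin means, which increase the sup-norm by a factor of at most 3.

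Since $|f|\le1$ almost everywhere on the cube, the essential oscillations of the $f_j$ sum to at most 2. The $f_j$ have mean zero, so $\sum_j\|f_j\|_\infty\le2$. Hence $\vartheta^*\in\Theta$. Moreover, $\vartheta^*$ has at most $k+1$ nonzero blocks, and $\|f-f_{\vartheta^*}\|\le LK^{-s}$.

By (2.1), the eigenvalues of $\Gamma$ lie in $[\kappa^{-1},\kappa]$. We have
$$
g(\vartheta)=\Gamma(\vartheta^*-\vartheta)+\zeta,
\qquad
\zeta=E[(f-f_{\vartheta^*})\Phi],
\qquad
|\zeta|\le\kappa LK^{-s}.
$$
Consequently,
$$
|\vartheta+g(\vartheta)/\kappa-\vartheta^*|\le q|\vartheta-\vartheta^*|+LK^{-s}. \tag{A.1}
$$

*Noise.* In case (a), we have $|\Psi|^2\le CdH(K)$ and $|v(\vartheta)|\le C$ on $\Theta$, while $\Psi^\top v(\vartheta)=Y-f_\vartheta(X)$. In case (b), $|Y-f_\vartheta|\le8$.

Let $\xi=\{\hat g_r-g(\vartheta^{(r-1)})\}/\kappa$ and $\sigma_r^2=dK\Lambda/(n_r\varepsilon^2)$, and condition on the earlier groups. By Lemma 1, in all three cases $\xi$ is centered and has sub-Gaussian norm at most $C\sigma_r$ in every unit direction. The usual net argument gives, for each block and all $t\ge0$,
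$$
P\{|\xi_j|>C\sigma_r(\sqrt K+t)\}\le e^{-t^2}.
$$
Thus $E|\xi_j|^2\le CK\sigma_r^2$. For $C_0$ large, integrating the tail also gives $E(|\xi_j|-\lambda_r)_+^2\le C\sigma_r^2k/d$.

Block $j$ of $S_{\lambda_r}(\vartheta^*+\xi)-\vartheta^*$ has norm at most $|\xi_j|+\lambda_r$. If $\vartheta_j^*=0$, its norm is $(|\xi_j|-\lambda_r)_+$. Therefore
$$
E|S_{\lambda_r}(\vartheta^*+\xi)-\vartheta^*|^2\le Ck\lambda_r^2. \tag{A.2}
$$

*Iteration.* Both $S_\lambda$ and $\Pi_\Theta$ are 1-Lipschitz. Put $e_r=(E|\vartheta^{(r)}-\vartheta^*|^2)^{1/2}$. By (A.1) and (A.2),
$$
e_r\le qe_{r-1}+LK^{-s}+C\sqrt k\,\lambda_r.
$$
We have $e_0\le7$, $q^R\le n^{-1/2}$ and $\sum_rq^{R-r}n_r^{-1/2}\le Cn^{-1/2}$. The theorem follows. ∎

### A.2. Preliminaries for the lower bounds

Let $P_0$ be the uniform law on $[0,1]^d\times\{-1,1\}$. In the rest of the Appendix, densities of $(X,Y)$ and inner products of functions refer to $P_0$.

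For an $\varepsilon$-private kernel $Q$, put $M=QP_0$. Then $Q(\cdot\mid\omega)$ has a density $1+D_z(\omega)\in[e^{-\varepsilon},e^\varepsilon]$ with respect to $M$, so that $|D_z|\le2\varepsilon$. Bounding the Kullback–Leibler divergence by the $\chi^2$-divergence gives, for any two densities $h,h'$,
$$
\mathrm{KL}(Qh\,\|\,Qh')\le e^\varepsilon\int\langle D_z,h-h'\rangle^2\,M(dz). \tag{A.3}
$$
Combining (A.3) with Bessel's inequality is the method of Duchi, Jordan and Wainwright (2018) and of Acharya, Canonne and Tyagi (2020).

Fix a nonzero $C^\infty$ function $\psi$ with compact support in $(0,1)$, such that $|\psi|\le1$ and $\psi(1-t)=-\psi(t)$. Put
$$
\psi_{ji}(x)=\psi(Kx_j-i+1),\qquad j\le d,\ i\le K.
$$
These functions are orthogonal, have mean zero, and have squared norm $\|\psi\|^2/K$.

Let $w=\sum_i\pm\psi_{ji}$, with cosine coefficients $w_l$. For $s'=\lceil s\rceil$, Parseval's identity gives $\sum_l(\pi l)^{2s'}w_l^2=\|w^{(s')}\|^2\le CK^{2s'}$. Since $\sum_lw_l^2\le1$, Hölder's inequality yields
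$$
\sum_l l^{2s}w_l^2\le CK^{2s}. \tag{A.4}
$$

### A.3. Proof of Theorem 1

Take $K=\lceil\rho(B)^{-1/(2s)}\rceil$. In each of the three cases in the definition of $\rho$,
$$
K^{-2s}\asymp\rho(B)\asymp K^2H(K)/B. \tag{A.5}
$$
The condition for the upper bound gives $K\ge\log(ed/k)$. That bound therefore follows from case (a) of Theorem 3. We turn to the lower bound, for which $kK^{-2s}\le1$.

*Step 1: the prior.* Let $m=\lfloor k/2\rfloor$ and $d_0=\lfloor d/(2m)\rfloor$. Divide the first $md_0$ coordinates, called *signal coordinates*, into $m$ groups of size $d_0$. Note that $d/4\le md_0\le d/2$. Let $d_1\ge d/2$ be the number of remaining coordinates. Draw the following independently:

- a coordinate $j_\mu$ uniformly from group $\mu$, for each $\mu\le m$;
- uniform signs $u_{\mu i}$, for $\mu\le m$ and $i\le K$;
- a pair $(J,l)$, where $J$ is one of the remaining coordinates and $l\le K$, with probability $\pi_{Jl}=l^{-2s}/\{d_1H(K)\}$.

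Put $w_\mu=\sum_iu_{\mu i}\psi_{j_\mu i}$, so that $|w_\mu|\le1$. Define
$$
T_1=m^{-1/2}\sum_\mu w_\mu,
\qquad
T=\operatorname{Im}\prod_\mu\big(1+\mathrm i\,m^{-1/2}w_\mu\big)
=\sum_{|S|\text{ odd}}(-1)^{(|S|-1)/2}m^{-|S|/2}\prod_{\mu\in S}w_\mu .
$$
The function $T$ is a complex Riesz product of the kind used by Salem and Zygmund for lacunary series. Its linear part is $T_1$. Unlike $T_1$, it is bounded independently of $m$, since $|T|\le(1+1/m)^{m/2}<2$.

Let $c_1=\min(1/8,L/2)$, and let $c_2\le c_1/8$ be a small constant. Put
$$
\eta=c_1l^{-s},\qquad\gamma=c_2K^{-s},\qquad\tau=\gamma/\eta\le1/8,\qquad e_{Jl}=\phi_l(x_J).
$$
Let $Y\in\{-1,1\}$, with design density and regression function
$$
p=1+\tau Te_{Jl},\qquad f=\eta e_{Jl}-\gamma T_1. \tag{A.6}
$$
Then $p$ integrates to one and lies in $[1/2,3/2]$. Also, $|f|\le\sqrt2c_1+\gamma\sqrt m\le1/2$, and $f$ has $m+1\le k$ components. By (A.4), the sum in (A3) is at most $c_1^2+Cc_2^2$. Thus (A1)–(A3) hold when $c_2$ is small.

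*Step 2: the joint density.* Write $e_{Jl}^2=1+\tilde e_{Jl}$, where $\tilde e_{Jl}=\phi_{2l}(x_J)/\sqrt2$. Since $\tau\eta=\gamma$, the density $h=p(1+yf)$ equals
$$
h=1+y\eta e_{Jl}+\tau(T-y\gamma TT_1)\,e_{Jl}+y\gamma T\,\tilde e_{Jl}+y\gamma(T-T_1). \tag{A.7}
$$
Every term that involves the signs either carries an unknown factor $e_{Jl}$ or $\tilde e_{Jl}$, or has degree at least three in the signs.

Let $\bar h$ be the average of $h$ over the signs. Expanding in the monomials $u_A=\prod_{(\mu,i)\in A}u_{\mu i}$ gives
$$
h-\bar h=\sum_{A\ne\varnothing}u_A\big(\alpha_Ae_{Jl}+\beta_A\tilde e_{Jl}+\omega_A\big).
$$
The functions $\alpha_A,\beta_A,\omega_A$ depend only on $y$ and the signal coordinates. Only sets $A$ with at most one element for each $\mu$ occur.

Let $1_A$ indicate that $x_{j_\mu}\in[(i-1)/K,i/K]$ for all $(\mu,i)\in A$, and put $t=|A|$. The coefficient of $u_A$ in $T$ is bounded by $m^{-t/2}1_A$.

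For the coefficient in $TT_1=m^{-1/2}\sum_\mu w_\mu T$, note that $w_\mu^2$ does not depend on the signs. Each of the $t$ indices $\mu$ that appear in $A$ contributes at most $m^{-t/2}1_A$. Each other index contributes at most $m^{-t/2-1}1_A$. The coefficient is therefore bounded by $(t+1)m^{-t/2}1_A$. Since $\int1_A=K^{-t}$, we obtain
$$
\|\alpha_A\|^2\le\frac{\tau^2(t+2)^2}{(mK)^{t}},
\qquad
\|\beta_A\|^2\le\frac{\gamma^2}{(mK)^{t}},
\qquad
\|\omega_A\|^2\le\frac{\gamma^2\,1\{t\ge3\}}{(mK)^{t}}. \tag{A.8}
$$

*Step 3: an operator bound.* We claim that, for every fixed $D\in L_2(P_0)$,
$$
E\langle D,h-\bar h\rangle^2\le\frac{C\gamma^2}{d^2KH(K)}\,\|D\|^2, \tag{A.9}
$$
where the expectation is over the whole prior.

For a signal coordinate $j$ and $i\le K$, let $\mathsf R_{ji}$ reflect $x_j$ about the midpoint of the $i$th cell when $x_j$ lies in that cell. It leaves all other points fixed. These maps commute and preserve $P_0$.

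For a set $\mathcal A$ of pairs $(j,i)$, let $\Pi_{\mathcal A}$ project onto the functions that are odd under the reflections in $\mathcal A$ and even under all the others. These projections have mutually orthogonal ranges.

Composing $T$ or $T_1$ with $\mathsf R_{j_\mu i}$ has the same effect as changing the sign of $u_{\mu i}$. Reflections in unselected coordinates have no effect. Hence $\alpha_A,\beta_A,\omega_A$ lie in the range of $\Pi_{\mathcal A}$ for $\mathcal A=\{(j_\mu,i):(\mu,i)\in A\}$. A given $\mathcal A$ of size $t$ arises from at most one $A$, and does so with probability $d_0^{-t}$.

Let $D_{Jl}$ be the integral of $De_{Jl}$ over the nonsignal coordinates. Bessel's inequality gives $\sum_{J,l}\|D_{Jl}\|^2\le\|D\|^2$. By the Cauchy–Schwarz inequality and (A.8),
$$
E\sum_A\langle D,\alpha_Ae_{Jl}\rangle^2
\le\sum_{J,l}\pi_{Jl}\tau^2\sum_{\mathcal A}\frac{(|\mathcal A|+2)^2}{(md_0K)^{|\mathcal A|}}\,\|\Pi_{\mathcal A}D_{Jl}\|^2,
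$$
where $1\le|\mathcal A|\le m$. The fraction is at most $C/(md_0K)$, because either $m=1$ or $md_0K\ge2$. Our choice of the prior makes
$$
\pi_{Jl}\tau^2=\frac{\gamma^2}{c_1^2d_1H(K)}
$$
independent of $(J,l)$. Thus this sum satisfies the bound in (A.9).

The same argument applies to $\beta_A\tilde e_{Jl}$. Indeed, the $\tilde e_{Jl}$ are orthogonal with norm at most one, and $\pi_{Jl}\le1/\{d_1H(K)\}$.

Finally, (A.8) gives
$$
E\sum_A\langle D,\omega_A\rangle^2\le\gamma^2(md_0K)^{-3}\|D\|^2.
$$
This also satisfies the bound in (A.9), since $H(K)\le K$. Averaging first over the signs, and using the orthonormality of the $u_A$, proves (A.9).

*Step 4: information and risk.* Let $\mathcal V=(U,j_1,\dots,j_m,J,l)$. In a noninteractive protocol, the $Z_i$ are independent given $(\mathcal V,u)$. Moreover, the kernels depend only on $U$, which is independent of the prior. We may therefore apply (A.9) to each function $D_z$ in (A.3). With (A.5), this gives
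$$
I(u;Z_1,\dots,Z_n\mid\mathcal V)
\le\sum_{i=1}^n I(u;Z_i\mid\mathcal V)
\le\frac{CN\gamma^2}{d^2KH(K)}
\le Cc_2^2\,mK. \tag{A.10}
$$

The $mK$ signs are independent given $\mathcal V$, so the sum of their individual mutual informations is bounded by the left side of (A.10). By Pinsker's inequality, a uniform sign about which the data carry information $I$ is guessed wrongly with probability at least $1/2-\sqrt{I/2}$. For small $c_2$, Jensen's inequality shows that every rule based on $(\mathcal V,Z_1,\dots,Z_n)$ makes at least $mK/4$ sign errors in expectation.

Given $\hat f$, guess $u_{\mu i}$ by the sign of $-\langle\hat f,\psi_{j_\mu i}\rangle$. Each error contributes at least $\gamma^2\|\psi\|^2/(mK)$ to $\|\hat f-f\|^2$. The Bayes risk is therefore at least $\gamma^2\|\psi\|^2/4\ge c\rho(B)$. ∎

### A.4. Proofs of Theorem 2 and Corollary 1

For Theorem 2, take $K=\lceil\rho_0^{-1/(2s)}\rceil$. The upper bound is case (c) of Theorem 3.

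For the lower bound, use the prior of Section A.3 with $p=1$ and $f=-\gamma T_1$. Then $h-\bar h=-y\gamma T_1$, and orthogonality of the $\psi_{ji}$ gives
$$
E\langle D,h-\bar h\rangle^2\le\gamma^2\|D\|^2/(md_0K).
$$
The information is at most $CN\gamma^2/(dK)\le Cc_2^2mK$, and Step 4 applies.

For the upper bounds in Corollary 1, use the single basis function $\sqrt3(2t-1)$ for each coordinate. Put $K=L=1$ and let $\vartheta^*$ be the true coefficient vector. The proof of Theorem 3 then applies with no approximation error.

For the lower bound, repeat Section A.3 with $K=l=1$, $c_1=1/8$ and
$$
\psi(t)=2t-1\ \text{ on }[0,1],\qquad e_{J1}=\sqrt3(2x_J-1),\qquad\gamma^2=c_2^2kd^2/N.
$$
Since $k\gamma^2\le c_2^2$, the law (A.6) belongs to the model. The functions $\tilde e_{J1}=e_{J1}^2-1$ have mean zero, are orthogonal, and have norm less than one. Steps 2–4 are unchanged and give a risk of at least $c\gamma^2$. ∎

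### A.5. Proof of Theorem 4

The assumption implies $k^2\le kd\le N\le n$.

*Lower bound.* We use the uniform design and $Y\in\{-1,1\}$. Let $\chi_\alpha$ be orthonormal functions of $x$. Suppose that $f$ and $f^\alpha=f+\delta_\alpha\chi_\alpha$ are bounded by $1/2$, with $|\delta_\alpha|\le2\delta$. Write $P_f$ for the law of $(U,Z_1,\dots,Z_n)$.

Apply the chain rule under $P_f$. Conditionally on the past, apply (A.3) and Bessel's inequality for the functions $y\chi_\alpha$. This gives
$$
\sum_\alpha\mathrm{KL}(P_f\,\|\,P_{f^\alpha})\le CN\delta^2. \tag{A.11}
$$

For the first term of $\rho_1$, take $K=\lceil(N/k^2)^{1/(2s+2)}\rceil$. Let the $\chi_\alpha$ be the $kK$ normalized functions $\psi_{ji}$ with $j\le k$. Consider
$$
f=\delta\sum_\alpha\pm\chi_\alpha,\qquad\delta^2=c_3^2K^{-2s}/(kK).
$$
For small $c_3$, these functions belong to the model and are bounded by $1/2$, by (A.4) and $kK^{-2s}\le1$. By (A.11), the average divergence between neighboring sign vectors is at most $CN\delta^2/(kK)\le Cc_3^2$. Assouad's lemma gives a risk of at least $ckK\delta^2\ge c(k^2/N)^{s/(s+1)}$.

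For the second term, take $K=2\lceil\{N/(kd)\}^{1/(2s+1)}\rceil$. Let the $\chi_\alpha$ be the $dK\ge2k$ functions $\phi_l(x_j)$ with $l\le K$. For $|\Omega|\le k$, put
$$
f_\Omega=\delta\sum_{\alpha\in\Omega}\chi_\alpha,\qquad\delta^2=c_3^2K^{-2s}/k.
$$
These functions also belong to the model and are bounded by $1/2$. Let $\hat\Omega=\{\alpha:\langle\hat f,\chi_\alpha\rangle>\delta/2\}$, so that $\|\hat f-f_\Omega\|^2\ge\delta^2|\hat\Omega\triangle\Omega|/4$.

Choose a uniform set $\Omega$ of size $k-1$, and a uniform $\alpha\notin\Omega$. By (A.11), the average divergence between $P_{f_\Omega}$ and $P_{f_{\Omega\cup\{\alpha\}}}$ is at most $CN\delta^2/(dK)\le Cc_3^2$. For small $c_3$, Pinsker's inequality gives
$$
E\big[P_{f_\Omega}(\alpha\in\hat\Omega)+P_{f_{\Omega\cup\{\alpha\}}}(\alpha\notin\hat\Omega)\big]\ge1/2.
$$
If the first term has mean at least $1/4$, the expected number of false inclusions is at least $(dK-k+1)/4\ge k/4$. Otherwise, the expected number of omissions under a uniform set of size $k$ is at least $k/4$. In either case the risk is at least $k\delta^2/16\ge c(kd/N)^{2s/(2s+1)}$.

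*Upper bound.* If $k=d$, apply case (b) of Theorem 3 with $K=\lceil(N/d^2)^{1/(2s+2)}\rceil$.

In general, use the protocol of Section 4 with
$$
K=\big\lceil\min\{(N/k^2)^{1/(2s+2)},\ (N/(kd))^{1/(2s+1)}\}\big\rceil\le n.
$$
We may assume that $n$ is large. The set $\Theta$ is invariant under a change of sign of any block, so $\Pi_\Theta$ preserves zero blocks. Hence $\vartheta$ is always supported on $\mathcal S$, and $|\mathcal S|\le Ck\log n$.

Fix an iteration, condition on the past, and write $g=g(\vartheta)$. With probability at least $1-Cn^{-2}$, the following statements hold.

(i) $|g_j|/2\le|\Xi g_j|\le2|g_j|$ for all $1\le j\le d$. This follows from $\chi^2$ tail bounds and the choice of $\nu$.

(ii) $\sup_t|\Xi\varphi(t)|^2\le CK\log n$. Each coordinate of $\Xi\varphi$ is a Gaussian trigonometric polynomial of degree at most $2K$ and variance at most $4K/\nu$. By Bernstein's inequality, its supremum is at most twice its maximum over a grid of $CK$ points. A union bound completes the argument.

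(iii) $\big|\hat m_j-|\Xi g_j|\big|\le\lambda$ for all $j$, where $\lambda^2=CdK\log^3n/N$. This follows from Lemma 1, since (ii) gives $b^2\le CdK\log n$ in Step 1.

(iv) The error $\xi$ of $\hat g$ on the blocks in $\mathcal S$ satisfies $|\xi|^2\le Ck^2K^2\log^3n/N$. This again follows from Lemma 1, since both $b^2$ and the dimension in Step 2 are at most $CkK\log n$.

If $j$ is not selected, then $k'$ other indices are selected, and one of them has a block of $g$ with norm at most $|g|/\sqrt{k'}$. By (i) and (iii),
$$
|g_j|\le4|g|/\sqrt{k'}+4\lambda\qquad\text{for all }j\notin\mathcal S.
$$

Compare $\vartheta+\hat g/\kappa$ with $\vartheta+g/\kappa$. Omitting a block of $g$ outside $\mathcal S$ cannot increase the distance to $\vartheta^*$ if that block of $\vartheta^*$ is zero. At most $k$ other blocks are omitted. By (A.1), the next iterate $\vartheta^+$ satisfies
$$
|\vartheta^+-\vartheta^*|\le q|\vartheta-\vartheta^*|+LK^{-s}+\kappa^{-1}\big(4\sqrt{k/k'}\,|g|+4\sqrt k\,\lambda+|\xi|\big).
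$$
Now $|g|\le\kappa|\vartheta-\vartheta^*|+\kappa LK^{-s}$ and $4\sqrt{k/k'}\le(1-q)/2$. Hence
$$
|\vartheta^+-\vartheta^*|\le q'|\vartheta-\vartheta^*|+C\big(K^{-s}+\sqrt k\,\lambda+|\xi|\big).
$$

These bounds hold in all $R'$ iterations with probability at least $1-C/n$. On the complementary event the loss is bounded, because $\vartheta\in\Theta$. We conclude that
$$
E\|f_\vartheta-f\|^2\le C\Big\{K^{-2s}+\frac{(kdK+k^2K^2)\log^3n}{N}\Big\}\le C\rho_1\log^3n .
$$
This completes the proof of Theorem 4. ∎
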